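\documentclass[11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\fillup}{fill}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Dividing Conflicting Items Fairly: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two agents who divide indivisible goods subject to a conflict graph, so that both bundles must be independent sets. Igarashi, Manurangsi, and Yoneda~\cite{IMY25} proved that, for every graph and all monotone valuations, some allocation is both maximal and envy-free up to one good (EF1). Their proof builds a chain of maximal allocations and examines the step at which the envy changes direction. We give a short extremal proof that needs no chain: each bundle is chosen once, and both EF1 and maximality follow directly from the choice. We also recover their running times on general graphs, and lower the number of iterations for $m$ additive goods from $O(m\log m)$ to $m+1$. The results hold for chores as well.
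\end{abstract}

\section{Introduction}

Can two people share a set of goods fairly when some of the goods cannot be held together? Without such restrictions, the answer is well understood. Envy may be unavoidable, but for monotone valuations there is always an allocation that is \emph{envy-free up to one good} (EF1)~\cite{Budish11,LMMS04}.

Restrictions on pairs of goods, such as a clash between two time slots, are described by a \emph{conflict graph}, in which every bundle has to be independent. It may then be impossible to hand out all the goods. Since handing out nothing is trivially fair, one asks for an EF1 allocation that is also \emph{maximal}, meaning that no agent can take any of the leftover goods.

Kumar et al.~\cite{KEG+24} showed that such an allocation exists for two agents on interval graphs, and Igarashi, Manurangsi, and Yoneda~\cite{IMY25} extended this to all graphs. The two papers were later combined and expanded by Equbal et al.~\cite{EGI+26}. All three use \emph{color switching}: they construct a sequence of maximal allocations whose consecutive members are close, and show that an EF1 allocation occurs where the envy changes sign. Most of the work goes into keeping the whole sequence maximal and its steps small at the same time.

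\paragraph{Our contributions.}
We show that this work is not needed for existence.
\begin{enumerate}
\item \textbf{Existence}: We prove the two-agent theorem of~\cite{IMY25}, for all graphs and all monotone valuations, by a direct extremal argument (Theorem~\ref{thm:main}). Apart from cut-and-choose, it uses only two elementary observations (Lemma~\ref{lem:partners}).
\item \textbf{Algorithm}: We rederive the running times of~\cite{IMY25} for general graphs (Theorem~\ref{thm:alg}). The algorithm is a variant of theirs and does use a chain. A different counting argument saves a factor of $\log m$ for additive valuations.
\item \textbf{Chore Allocation}: As in~\cite{IMY25}, both results transfer to chores by a change of sign.
\end{enumerate}

\paragraph{Related work.}
Conflict graphs were brought into fair division by Chiarelli et al.~\cite{CKM+23}, and Hummel and Hetland~\cite{HH22} studied EF1 for complete allocations. Recent work on complete allocations includes that of Markakis and Samaris~\cite{MS26} and Haviv~\cite{Haviv26}. The restriction to two agents in our setting is necessary, since a maximal EF1 allocation can fail to exist for three~\cite{IMY25}.

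The closest work to ours is~\cite{IMY25}. From it we take the reduction to identical valuations and the idea of splitting a most valuable maximal independent set between the agents. Shrinking a bundle for as long as it keeps some property is also a familiar device: it appears in the discrete cut-and-choose protocol of Bil\`o et al.~\cite{BCF+22} and in the minimal envied sets of Chaudhury et al.~\cite{CKMS21}. What is new here, to our knowledge, is the property that we keep (Definition~\ref{def:safe}) and the extremal choice that makes it yield maximality too.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and abbreviate $A\cup\{g\}$ and $A\setminus\{g\}$ to $A+g$ and $A-g$. The symmetric difference of $A$ and $S$ is $A\sd S$.

\paragraph{Problem instance.}
There are two agents, a set $M$ of $m$ goods, and a simple graph $G=(M,E)$. A set of goods is \emph{independent} if it contains no edge of $G$.

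\paragraph{Valuation function.}
Agent $i$ has a valuation $v_i\colon 2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. Until Section~\ref{sec:chores}, valuations are \emph{monotone}: $A\subseteq B$ implies $v_i(A)\le v_i(B)$. We call $v_i$ \emph{additive} if the value of every set is the sum of the values of its goods. One evaluation of a valuation takes time $T(m)$.

\paragraph{Allocation.}
An \emph{allocation} is a pair $(A_1,A_2)$ of disjoint independent sets, with $A_i$ going to agent $i$. It is \emph{maximal} if neither $A_1+g$ nor $A_2+g$ is independent for any $g\in M\setminus(A_1\cup A_2)$.

\paragraph{Fairness notion.}
For a monotone valuation $v$, we say that a set $A$ \emph{strongly envies} a set $B$ if
\[
B\neq\emptyset\qquad\text{and}\qquad v(A)<v(B-g)\ \text{ for every } g\in B.
\]
An allocation $(A_1,A_2)$ is \emph{EF1} if $A_1$ does not strongly envy $A_2$ under $v_1$, and $A_2$ does not strongly envy $A_1$ under $v_2$. By monotonicity, $A$ does not strongly envy $B$ when $v(A)\ge v(B)$.

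\section{Two Agents}

\subsection{Cut-and-Choose Protocol}\label{sec:cut}

As in~\cite{IMY25}, the classical cut-and-choose protocol~\cite{BT96} lets us work with a single valuation. Suppose that $(A,B)$ is maximal, and is EF1 when both agents use $v_1$. Let agent~2 take whichever of $A$ and $B$ she prefers, and give the other to agent~1. Then agent~2 has no envy, agent~1 has no strong envy, and the allocation remains maximal. For the rest of this section we therefore assume that both agents have the valuation $v=v_1$.

\subsection{Proof Strategy of Igarashi et al.}

The proof in~\cite{IMY25} orders a most valuable maximal independent set $S$ and passes its goods from one agent to the other, one at a time. To keep every intermediate allocation maximal, it sorts the other goods in two ways, by their first and by their last neighbor in $S$, and runs a greedy procedure on each order. Case analyses show that the resulting allocations are feasible and maximal. A notion of adjacency between allocations and a lemma on sign changes then locate one that is EF1.

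We keep $S$ but choose the two bundles one after the other. The first must be acceptable against \emph{every} bundle that could accompany it, and we take it as far from $S$ as this allows. Any failure to move it further supplies the second bundle. That bundle can then be enlarged freely, because the first one is acceptable against all enlargements.

\subsection{Useful Definitions and Lemmata}

Fix an inclusion-maximal independent set $S$.

\begin{definition}\label{def:safe}
Two independent sets are \emph{partners} if each good of $S$ belongs to exactly one of them. An independent set is \emph{safe} if it strongly envies none of its partners.
\end{definition}

\begin{lemma}\label{lem:partners}
Let $A$ be an independent set.
\begin{enumerate}
\item[(a)] Every partner of $A$ is disjoint from $A$.
\item[(b)] If $g\notin S$ and $A+g$ is independent, then $A+g$ has the same partners as $A$, and strongly envies only sets that $A$ strongly envies.
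\end{enumerate}
\end{lemma}

\begin{proof}
(a) A good common to $A$ and a partner $B$ would lie outside $S$ and have no neighbor in $A\cup B\supseteq S$, contradicting the maximality of $S$.
(b) We have $(A+g)\cap S=A\cap S$ and $v(A+g)\ge v(A)$.
\end{proof}

\subsection{Proof of Existence}

\begin{theorem}[Igarashi, Manurangsi, and Yoneda~\cite{IMY25}]\label{thm:main}
Two agents with monotone valuations have a maximal EF1 allocation on every conflict graph.
\end{theorem}

\begin{proof}
Let $S$ be an independent set of maximum value. By monotonicity we may take it to be inclusion-maximal. Clearly $S$ is safe. Among all safe sets, choose $A$ with $|A\sd S|$ as large as possible.

Some partner of $A$ does not strongly envy $A$. Indeed, if $A\cap S=\emptyset$, then $S$ is such a partner. Otherwise, take $s\in A\cap S$. The set $A-s$ is farther from $S$ than $A$ is, so it strongly envies one of its partners $C$. Since $s\in C$, we get
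\[
v(A-s)<v(C-s),
\]
and $C-s$ is a partner of $A$ that does not strongly envy $A$.

Among the partners of $A$ that do not strongly envy $A$, choose an inclusion-maximal one, $B$. Then $(A,B)$ is an allocation by Lemma~\ref{lem:partners}(a), and it is EF1 because $A$ is safe. To see that it is maximal, let $g$ be unallocated, so that $g\notin S$, and apply Lemma~\ref{lem:partners}(b). If $A+g$ were independent, it would be a safe set farther from $S$ than $A$. If $B+g$ were independent, it would be a larger partner of $A$ that does not strongly envy $A$. Both are impossible.
\end{proof}

\subsection{Algorithm}

The proof above optimizes over exponentially many sets. To compute an allocation, Algorithm~\ref{alg:main} examines only $|S|+1$ pairs of partners, and replaces $S$ whenever it finds that $S$ is not safe. This scheme, and in essence the pairs themselves, come from~\cite{IMY25}. We describe the pairs recursively, which makes their maximality immediate.

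Call an independent set \emph{full} if no further good of $M\setminus S$ can be added to it without creating a conflict. For an independent set $I$, let $\fillup(I)$ be a full set obtained from $I$ by greedily adding goods of $M\setminus S$.

\begin{algorithm}[ht]
\caption{A maximal EF1 allocation for a common valuation $v$}\label{alg:main}
\begin{algorithmic}[1]
\State $S\gets$ any maximal independent set
\Loop
\State write $S=\{s_1,\dots,s_k\}$, and set $A^{(0)}\gets S$ and $B^{(k)}\gets S$
\State $A^{(j)}\gets\fillup(A^{(j-1)}-s_j)$ for $j=1,\dots,k$
\State $B^{(j-1)}\gets\fillup(B^{(j)}-s_j)$ for $j=k,\dots,1$
\If{$S$ strongly envies some $X\in\{A^{(k)},B^{(0)}\}$}\label{line:test}
\State $S\gets$ any maximal independent set containing $X$
\Else
\State $j\gets$ the largest index in $[k]$ with $v(A^{(j)})\ge v(B^{(j)}-s_j)$, or $0$ if there is none
\State \Return $(A^{(j)},B^{(j)})$
\EndIf
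\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:main} returns a maximal EF1 allocation. Each iteration takes $O(m\cdot T(m)+|E|)$ time, and the number of iterations is at most
\begin{itemize}
\item $3^{m/3}$ for every monotone $v$,
\item $D$ if $v$ is monotone and takes at most $D$ distinct values, and
\item $m+1$ if $v$ is additive.
\end{itemize}
\end{theorem}

The first two bounds match those of~\cite{IMY25}, and the second is pseudo-polynomial for integer valuations. The third improves on their $O(m\log m)$. Cut-and-choose extends the theorem to different valuations at the cost of two more evaluations.

\begin{proof}
\emph{Correctness.} The sets $A^{(j)}$ and $B^{(j)}$ are full, and they meet $S$ in $\{s_{j+1},\dots,s_k\}$ and $\{s_1,\dots,s_j\}$, respectively. They are thus full partners, and by Lemma~\ref{lem:partners}(a) they form a maximal allocation.

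For the returned index $j$, the set $A^{(j)}$ does not strongly envy $B^{(j)}$. This follows from the choice of $j$ if $j\ge1$, and from the test in line~\ref{line:test} if $j=0$. Nor does $B^{(j)}$ strongly envy $A^{(j)}$. If $j=k$, this again follows from the test. If $j<k$, then $s_{j+1}\in A^{(j)}$, and monotonicity and the choice of $j$ give
\[
v(A^{(j)}-s_{j+1})\le v(A^{(j+1)})<v(B^{(j+1)}-s_{j+1})\le v(B^{(j)}).
\]

\emph{Time per iteration.} While generating either sequence, we store for each good its number of neighbors in the current set. Each good enters and leaves that set at most once. After $s_j$ leaves a full set, only the neighbors of $s_j$ need to be examined. Hence each sequence takes $O(m+|E|)$ time, as does extending $X$ or rebuilding the returned pair. In addition there are $O(m)$ evaluations of $v$, which can be made as the sets are generated.

\emph{Number of iterations.} Let $S_0,S_1,\dots$ be the successive choices of $S$. If the iteration for $S_t$ does not return, it finds a nonempty $X\subseteq S_{t+1}$ with
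\begin{equation}\label{eq:gain}
v(S_t)<v(X-g)\quad\text{for every }g\in X.
\end{equation}
So the values $v(S_t)$ strictly increase. This gives the second bound. It also gives the first, since a graph on $m$ vertices has at most $3^{m/3}$ maximal independent sets~\cite{MM65}.

Now let $v$ be additive. List the goods as $g_1,\dots,g_m$ in non-decreasing order of value, and put $P_t=\{g_1,\dots,g_t\}$. We show by induction that whenever $S_t$ is defined, $t\le m$ and $v(S_t)\ge v(P_t)$. This is clear for $t=0$. Suppose that it holds for $t$, and let $X\subseteq S_{t+1}$ satisfy~\eqref{eq:gain}. Then $v(X)>v(P_t)$, so $X$ contains a good $g\notin P_t$. In particular $t<m$, and
\[
v(S_{t+1})\ge v(X-g)+v(\{g\})>v(P_t)+v(\{g_{t+1}\})=v(P_{t+1}).
\]
Thus there are at most $m+1$ iterations.
\end{proof}

\section{Chore Allocation}\label{sec:chores}

For chores, each $v_i$ is non-increasing with $v_i(\emptyset)=0$. An allocation is then EF1 if, for $\{i,j\}=\{1,2\}$, either $A_i=\emptyset$ or $v_i(A_i-c)\ge v_i(A_j)$ for some $c\in A_i$. For agent~1, this says exactly that $A_2$ does not strongly envy $A_1$ under the monotone valuation $-v_1$. As observed in~\cite{IMY25}, we may therefore solve the goods problem with the common valuation $-v_1$ and let agent~2 choose her bundle. Theorem~\ref{thm:main} and the bounds of Theorem~\ref{thm:alg} thus hold for chores.

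\section{Conclusion}

The two-agent theorem follows from choosing a safe set as far as possible from a most valuable independent set. Our argument does not settle the following questions from~\cite{IMY25}.
\begin{itemize}
\item Monotone valuations: Can a maximal EF1 allocation for two agents be found in time polynomial in $m$ and $T(m)$? By the analysis of Algorithm~\ref{alg:main}, it would suffice to find a safe maximal independent set.
\item Three agents: Does a maximal EF1 allocation always exist for additive valuations? Here Lemma~\ref{lem:partners}(a) has no direct analogue, since a good whose neighbors in $S$ all go to one agent may be available to both of the others.
\end{itemize}

\end{document}
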